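\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sF}{\widetilde{\mathfrak{F}}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
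\theoremstyle{definition}
\newtheorem{setup}[lemma]{Setup}
\newtheorem{remark}[lemma]{Remark}

\title[Saturated special fiber rings via a Chern class]{The saturated special fiber ring of height three Gorenstein ideals via a Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Cid-Ruiz and Mukundan for the multiplicity of the saturated special fiber ring of a height three Gorenstein ideal.
A dimension count shows that the graph of the associated rational map is the zero scheme of a regular section of a twisted cotangent bundle.
The multiplicity is then one coefficient of the top Chern class of this bundle.
The other coefficients are the remaining projective degrees of the map.
\end{abstract}

\maketitle

\section{Introduction}

Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} defined the \emph{saturated special fiber ring} in order to read the degree of a rational map from the powers of its base ideal.
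Under the condition $G_d$ recalled below, its multiplicity was found by Cid-Ruiz \cite{C1} for perfect ideals of height two, and by Cid-Ruiz and Mukundan \cite{CM} for Gorenstein ideals of height three.
Here we prove the second result, with its original hypotheses, from the Buchsbaum--Eisenbud structure theorem and textbook algebraic geometry.

\medskip

Fix an arbitrary field $\kk$, and write $R=\kk[x_1,\ldots,x_d]$ and $\mm=(x_1,\ldots,x_d)$.
For an ideal $I\subset R$ generated by forms of one degree $\delta$, the ring in question is
$$
\sF(I)=\bigoplus_{q\ge 0}\big[I^q:\mm^\infty\big]_{q\delta}.
$$
One says that $I$ satisfies $G_d$ when $\mu(I_\pp)\le \HT(\pp)$ for every prime $\pp\supseteq I$ of height less than $d$, where $\mu$ denotes the minimal number of generators.
In the theorem below, the generators of $I$ have degree $\delta=\frac12(n-1)D$ (see Remark~\ref{rem_BE}).

\begin{headthm}[{\cite[Theorem A]{CM}}]
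\label{thmA}
Let $I\subset R$ be a homogeneous ideal and put $n=\mu(I)$. Assume that:
\begin{enumerate}[\rm (i)]
\item $I$ is Gorenstein of height three;
\item $n\ge d$;
\item $I$ has an alternating minimal presentation matrix $\varphi$ whose non-zero entries all have degree $D\ge 1$;
\item $I$ satisfies $G_d$.
\end{enumerate}
Then $\sF(I)$ has multiplicity
$$
e\big(\sF(I)\big)=D^{d-1}\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2}.
$$
\end{headthm}

The proof in \cite{CM} has three stages.
The Kustin--Ulrich complexes \cite{KU} and local cohomology first show that the multiplicity depends only on $d$, $n$ and $D$.
Grade estimates for determinantal ideals and a general specialization then reduce the problem to $D=1$.
That case is quoted from Kustin, Polini and Ulrich \cite[Theorem 4.4]{KPU}, and it depends in turn on the Hilbert series of residual intersections computed in \cite{KPUH}.

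We use none of these steps, nor the theorem that $I$ is of linear type on the punctured spectrum.
Let $y=(y_1,\ldots,y_n)$ be a row of new variables.
Because $y\varphi y^{\mathrm t}=0$, the $n$ entries of $y\varphi$ form a section of a vector bundle of rank $n-1$ on $\PP^{d-1}\times\PP^{n-1}$.
The condition $G_d$ leaves no room for a component of the zero scheme over $V(I)$, so this scheme is the graph of the rational map defined by $I$.
Its class is therefore a top Chern class, which the binomial theorem evaluates.

The bundle comes from earlier work.
Ottaviani \cite[\S 3.2]{Ott} interprets alternating matrices of linear forms through sections of $\Omega_{\PP^{n-1}}(2)$, and Bazan and Mezzetti \cite{BM} study the degeneracy loci of general such sections.
The degree of these loci is given by the Porteous formula, so the numerical calculation for a general linear matrix should be regarded as classical.
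The closest precedent is Tanturri \cite[\S\S 2.2--2.3]{Tan}, who describes the graph as the zero scheme of a section of $\OO(1)\boxtimes\Omega(2)$ when $\varphi$ is a general matrix of linear forms and $\kk$ is algebraically closed of characteristic zero.
What we add is that $G_d$ alone yields this description, for every $D$ and over every field, and that Theorem~\ref{thmA} follows directly from it.

\medskip

We also record two known consequences.
The first concerns the $j$-multiplicity
$$
j(I)=(d-1)!\lim_{q\to\infty}\frac{\dim_\kk \HH^0_\mm(I^q/I^{q+1})}{q^{d-1}}.
$$

\begin{headcor}[{\cite[Corollary B]{CM}}]
\label{corB}
For $I$ as in Theorem~\ref{thmA},
$$
j(I)=\frac{n-1}{2}\,D^{d}\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2}.
$$
\end{headcor}

The second concerns the rational map $\FF:\PP^{d-1}\dashrightarrow\PP^{n-1}$ given by a minimal set of homogeneous generators of $I$.
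Write $Y$ for the closure of its image.
For $0\le r\le d-1$, the \emph{projective degree} $N_r$ is the intersection number of the graph of $\FF$ with $d-1-r$ hyperplanes from the source and $r$ hyperplanes from the target.

\begin{headcor}[{\cite[Corollary C]{CM}, \cite[Theorem C]{C2}}]
\label{corC}
For $I$ as in Theorem~\ref{thmA}, the following hold.
\begin{enumerate}[\rm (i)]
\item $N_r=D^{r}\sum_{i=0}^{\lfloor (n-1-r)/2\rfloor}\binom{n-2-2i}{r-1}$ for $1\le r\le d-1$.
\item $\FF$ is generically finite onto $Y$, and $\deg(\FF)\deg(Y)=N_{d-1}$. In particular, $\FF$ is birational onto $Y$ exactly when $\deg(Y)=N_{d-1}$.
\end{enumerate}
\end{headcor}

Section~\ref{sec_mult} contains the proof of Theorem~\ref{thmA}, and Section~\ref{sec_app} derives the two corollaries.

\section{The multiplicity of the saturated special fiber ring}
\label{sec_mult}

We begin by expressing the multiplicity as an intersection number on the graph.
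The first subsection identifies the graph with the zero scheme of a section, and the second computes its class.

\begin{setup}
\label{setup}
Keep the hypotheses of Theorem~\ref{thmA}; they force $d\ge3$. Put
$$
X=\Proj(R)=\PP^{d-1},\qquad P=\Proj\big(\kk[y_1,\ldots,y_n]\big)=\PP^{n-1},\qquad W=X\times_\kk P.
$$
The Chow ring of $W$ is $\ZZ[\xi,\eta]/(\xi^d,\eta^n)$, where $\xi=c_1(\OO_W(1,0))$ and $\eta=c_1(\OO_W(0,1))$, and $\int\xi^{d-1}\eta^{n-1}=1$.
Let $\II\subset\OO_X$ be the ideal sheaf of $I$, and let $U=X\setminus V(I)$.
\end{setup}

\begin{remark}
\label{rem_BE}
By the Buchsbaum--Eisenbud theorem \cite[Theorem 2.1]{BE}, $n$ is odd, the signed Pfaffians $f_1,\ldots,f_n$ of order $n-1$ of $\varphi$ generate $I$, and the sequence
\begin{equation}
\label{eq_pres}
R(-D)^n\xrightarrow{\ \varphi\ }R^n\xrightarrow{(f_1,\ldots,f_n)}I(\delta)\longrightarrow 0
\end{equation}
is exact, with $\delta=\frac12(n-1)D$.
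We take $\FF=(f_1:\cdots:f_n)$. Another choice of generators would only change the coordinates of $P$.
\end{remark}

Let $\Gamma\subset W$ be the closure of the graph of $\FF|_U$, with its reduced structure, and let $\pi:\Gamma\to X$ and $\rho:\Gamma\to P$ be the projections.
Thus $\Gamma$ is integral of dimension $d-1$, and $Y=\rho(\Gamma)$.
Equivalently, $\Gamma$ is the blow-up $\Proj\big(\bigoplus_{q\ge0}\II^q(q\delta)\big)$, embedded by $y_i\mapsto f_i$, and its tautological line bundle is $\OO_\Gamma(0,1)$.
The projective degrees are $N_r=\int\xi^{d-1-r}\eta^r\,[\Gamma]$.

The next lemma is valid for any non-zero ideal generated by forms of one degree.
It is a form of \cite[Theorem 2.4(iii)]{BCD}, and we include its short proof.

\begin{lemma}
\label{lem_mult}
If $N_{d-1}\neq0$, then $\dim(Y)=d-1$ and
$$
e\big(\sF(I)\big)=\deg(\FF)\deg(Y)=N_{d-1}.
$$
\end{lemma}

\begin{proof}
By the projection formula, $N_{d-1}$ is the degree of the $(d-1)$-cycle $\rho_*[\Gamma]$ on $P$.
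This cycle is zero if $\dim(Y)<d-1$.
Hence $\dim(Y)=d-1$ and $\rho_*[\Gamma]=\deg(\FF)\,[Y]$, where $\deg(\FF)=[K(\Gamma):K(Y)]$.
This gives $N_{d-1}=\deg(\FF)\deg(Y)$.

A form of degree $q\delta$ belongs to $I^q:\mm^\infty$ exactly when it is a section of the subsheaf $\II^q(q\delta)$ of $\OO_X(q\delta)$.
For $q\gg0$, the natural map $\II^q(q\delta)\to\pi_*\OO_\Gamma(0,q)$ is an isomorphism, by Serre's comparison of a finitely generated graded module with the twisted sections of its sheaf (apply \cite[Exercise II.5.9(b)]{Har} over the standard affine charts of $X$).
With $\GG=\rho_*\OO_\Gamma$, we obtain
$$
\big[\sF(I)\big]_q=\HH^0\big(X,\II^q(q\delta)\big)\cong\HH^0\big(\Gamma,\OO_\Gamma(0,q)\big)\cong\HH^0\big(P,\GG(q)\big)\qquad\text{for }q\gg0,
$$
and multiplication by $f_i$ on the left corresponds to multiplication by $y_i$ on the right.
The sheaf $\GG$ is a coherent $\OO_Y$-module of generic rank $\deg(\FF)$.
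So $\sF(I)$ is a finitely generated $\kk[y_1,\ldots,y_n]$-module whose Hilbert polynomial has leading term $\deg(\FF)\deg(Y)\,q^{d-1}/(d-1)!$, as required.
\end{proof}

\subsection{The graph as a zero scheme}

Define a vector bundle $\KK$ of rank $n-1$ on $W$ by the exact sequence
\begin{equation}
\label{eq_euler}
0\longrightarrow\KK\longrightarrow\OO_W^{\,n}\xrightarrow{(y_1,\ldots,y_n)}\OO_W(0,1)\longrightarrow0,
\end{equation}
and set $\EE=\KK\otimes\OO_W(D,1)$. In other words, $\EE=\OO_X(D)\boxtimes\Omega_P(2)$.

The forms $\ell_j=\sum_{i=1}^n y_i\varphi_{ij}$ have bidegree $(D,1)$.
Since $\varphi_{ii}=0$ and $\varphi_{ij}=-\varphi_{ji}$, we have
$$
y_1\ell_1+\cdots+y_n\ell_n=0
$$
in every characteristic.
Thus $s=(\ell_1,\ldots,\ell_n)$ is a global section of $\EE$.
Where $y_j\ne0$, dropping the $j$-th coordinate identifies $\EE$ with $\OO_W(D,1)^{n-1}$, and $\ell_j$ is a combination of the other $\ell_i$.
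The zero scheme of $s$ is therefore $Z=V(\ell_1,\ldots,\ell_n)\subset W$, and it is locally defined by $n-1$ equations.
Recall that $s$ is called \emph{regular} if these equations form a regular sequence at each point of $Z$.

\begin{proposition}
\label{prop_graph}
The section $s$ is regular, and $Z=\Gamma$.
\end{proposition}

\begin{proof}
The presentation \eqref{eq_pres} shows that $Z=\Proj\big(\Sym(\II(\delta))\big)$ over $X$.
Over $U$, the sheaf $\II(\delta)$ is a line bundle generated by $f_1,\ldots,f_n$, so $Z\cap(U\times P)$ is the graph of $\FF|_U$ as a scheme.
Over any point $\pp\in X$, the fiber of $Z$ is a projective space of dimension
$$
n-1-\rank(\varphi\bmod\pp)=\mu(I_\pp)-1.
$$

Let $C$ be an irreducible component of $Z$, and let $\pp\in X$ be the image of its generic point.
Krull's height theorem gives
$$
\dim(C)\ge\dim(W)-(n-1)=d-1.
$$
Suppose that $\pp\supseteq I$.
As $\pp$ is a homogeneous prime different from $\mm$, its height is less than $d$, and $G_d$ applies to it.
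Adding the dimension of the closure of $\pp$ in $X$ to that of the fiber, we get
$$
\dim(C)\le\big(d-1-\HT(\pp)\big)+\big(\mu(I_\pp)-1\big)\le d-2,
$$
a contradiction.

Every component of $Z$ therefore meets $Z\cap(U\times P)\cong U$.
It follows that $Z$ is generically reduced and has the same underlying set as $\Gamma$.
In particular, $Z$ has codimension $n-1$ in the smooth variety $W$, so its $n-1$ local equations form a regular sequence.
Then $Z$ is Cohen--Macaulay and has no embedded points. Hence $Z$ is reduced, and $Z=\Gamma$.
\end{proof}

\subsection{The computation of the multiplicity}

We need three standard properties of the Chern classes of a vector bundle $\mathcal V$ of rank $m$ on $W$.
\begin{enumerate}[(a)]
\item The total Chern class is multiplicative in short exact sequences \cite[Theorem 3.2]{Ful}.
\item For a line bundle $\mathcal L$, one has $c_m(\mathcal V\otimes\mathcal L)=\sum_{j=0}^m c_j(\mathcal V)\,c_1(\mathcal L)^{m-j}$ \cite[Remark 3.2.3]{Ful}.
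\item The zero scheme of a regular section of $\mathcal V$ has class $c_m(\mathcal V)$ \cite[Proposition 14.1]{Ful}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Applying (a) to \eqref{eq_euler} gives $c(\KK)=(1+\eta)^{-1}$, that is, $c_j(\KK)=(-\eta)^j$.
By Proposition~\ref{prop_graph}, (c) and (b),
$$
[\Gamma]=c_{n-1}(\EE)=\sum_{j=0}^{n-1}(-\eta)^j\,(D\xi+\eta)^{n-1-j}.
$$
For $1\le r\le d-1$, the number $N_r$ is the coefficient of $\xi^r\eta^{n-1-r}$ in this class. Hence
\begin{equation}
\label{eq_Nr}
N_r=D^r\sum_{j=0}^{n-1-r}(-1)^j\binom{n-1-j}{r}
=D^r\sum_{i=0}^{\lfloor\frac{n-1-r}{2}\rfloor}\binom{n-2-2i}{r-1}.
\end{equation}
The second equality combines the terms $j=2i$ and $j=2i+1$ by Pascal's rule; when $n-1-r$ is even, the last term is unpaired and equals $\binom{r}{r}=\binom{r-1}{r-1}$.

Take $r=d-1$. Since $n\ge d$, the last sum in \eqref{eq_Nr} is non-empty and has positive terms.
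Lemma~\ref{lem_mult} now yields
$$
e\big(\sF(I)\big)=N_{d-1}=D^{d-1}\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2}.\qedhere
$$
\end{proof}

\section{Some applications}
\label{sec_app}

Setup~\ref{setup} remains in force.
The $j$-multiplicity is obtained as in \cite{CM}, from the following general fact \cite[Lemma 2.10]{BCD}: if $J\subset R$ is generated by forms of degree $\delta$ and has analytic spread $d$, then $j(J)=\delta\cdot e\big(\sF(J)\big)$.

\begin{proof}[Proof of Corollary~\ref{corB}]
The special fiber ring of $I$ is the homogeneous coordinate ring of $Y$.
Since $N_{d-1}>0$, Lemma~\ref{lem_mult} shows that the analytic spread of $I$ is $\dim(Y)+1=d$.
It remains to multiply the formula of Theorem~\ref{thmA} by $\delta=\frac12(n-1)D$.
\end{proof}

The statements about $\FF$ are already contained in the calculation of $[\Gamma]$.

\begin{proof}[Proof of Corollary~\ref{corC}]
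Part (i) is \eqref{eq_Nr}.
Part (ii) follows from Lemma~\ref{lem_mult}, because $N_{d-1}>0$ and $\FF$ is birational onto $Y$ if and only if $\deg(\FF)=1$.
\end{proof}

\end{document}
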